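# Classical Obstructions to Quantum Ergodicity on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how slowly the classical dynamics on a quantum graph with $B$ bonds of incommensurate lengths has to relax in order to prevent the eigenfunctions from equidistributing. Gnutzmann, Keating and Piotet predicted the quantum fluctuations of an observable from the classical map and conjectured criteria for quantum ergodicity. We prove that, on every graph, these fluctuations are asymptotically at least the classical autocorrelation at any time $T\gg B^2$. For time-reversal invariant graphs the same holds when $T\gg B^2(\log\log B)^4/(\log B)^2$. Nothing is assumed about the valencies, the geometry or the size of the scattering amplitudes. The first threshold is optimal, and the second is optimal up to the factor $(\log\log B)^4$. For slow modes that observables can detect, the small mass conjecture therefore holds for all time-reversal invariant graphs. For general graphs it holds except at its endpoint, where it is false. Our examples also disprove the necessity of the conjectured criterion, and show that the classical map does not determine whether a graph is quantum ergodic.

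*Keywords:* Quantum ergodicity, Quantum graphs, Classical spectral gap, Localization, Time-reversal symmetry.

## 1. Introduction

Classical ergodicity forces almost all high energy eigenfunctions to equidistribute [1], and in chaotic systems they are expected to resemble Gaussian random waves [2]. On quantum graphs [3] the classical dynamics is a Markov chain $M$ on the $N=2B$ directed bonds, and these properties are studied as $B\to\infty$. Equidistribution is measured by the fluctuations $\mathcal F_V$ of the expectation values of an observable $V$ of mean zero.

From a saddle-point analysis of a supersymmetric $\sigma$ model, Gnutzmann, Keating and Piotet [4] obtained the prediction

$$\mathcal F_V\approx\frac{\kappa}{N}\big(\|V\|^2+2\langle V,RV\rangle\big),\qquad R=\frac{M}{1-M},\tag{1}$$

where $\kappa=2$ with time-reversal symmetry and $\kappa=1$ without it. They conjectured that quantum ergodicity is equivalent to

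$$\langle V,RV\rangle/N\to0\quad\text{for all observables }V.\tag{2}$$

They also conjectured that it fails in the *small mass regime*, where the spectral gap of $M$ decays like $B^{-\alpha}$ with $\alpha\ge2$. Condition (2) says roughly that classical relaxation takes place before the Heisenberg time $N$, in the spirit of the Thouless criterion [5].

Rigorous work has mostly concerned sufficient conditions. Quantum ergodicity is known for graphs built from interval maps [6], for expanding graphs without back-scattering [7], and in bounded energy windows for certain tree-like expanders [8, 9]; see [10] for a recent review. It fails for star graphs [11], and generically for a fixed Neumann graph [12]. McKenzie [13] gave examples showing that expansion cannot be dropped for adjacency operators, and Gutkin [14] found billiards that are quantum but not classically ergodic. We know of no earlier theorem that bounds $\mathcal F_V$ from below on general graphs in terms of $M$.

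We prove such bounds here and find their range of validity. Let $\mathcal K_V(T)$ be the classical autocorrelation of $V$, averaged over times of order $T$. Every quantum graph satisfies

$$\mathcal F_V\ge\mathcal K_V(T)-2(N^2/T)^{1/4},\tag{3}$$

and time-reversal invariant graphs satisfy

$$\mathcal F_V\ge\mathcal K_V(T)-o(1)\qquad\text{if}\quad T\gg\frac{B^2(\log\log B)^4}{(\log B)^2}.\tag{4}$$

These times are far longer than (2) suggests, but they cannot be substantially reduced. We exhibit a classically diffusive graph with gap of order $B^{-2}$ on which $\mathcal F_V=O(1/B)$, although (1) predicts a value of order $B$. Changing a magnetic flux destroys quantum ergodicity on this graph and leaves $M$ unchanged. We also construct time-reversal invariant quantum ergodic graphs that have not relaxed at any prescribed time $T=o(B^2/\log^2B)$.

The proof of (3) uses the level dynamics introduced by Pechukas [15]. The proof of (4) is a localization argument for arbitrary networks. Its nearest relatives are the bounds of Bourgain [16] and of Binder, Goldstein and Voda [17] for the Anderson model on a strip, and one step is inspired by Kotani's principle that absence of decay forces absence of reflection [18]. In our setting no strip geometry is given, and the only input besides symmetry is classical. The first example relies on the perfectly conducting channel of symplectic wires [19, 20].

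Sections 2 and 3 contain the definitions and a sum rule. Section 4 introduces open graphs. Section 5 bounds the determinant of the reflection matrix, and Section 6 deduces that the quantum conductance vanishes. The theorems and examples are collected in Section 7, whose statements can be read directly after Section 3.1. Section 8 discusses what remains open.

## 2. Quantum Graphs

### 2.1 Definitions

We use the model of [4]. The reverse of a directed bond $\alpha$ is $\hat\alpha$, and $J$ is the permutation matrix of reversal. Hats are also used for reversed sets and functions. A set or function is *even* if it is invariant under reversal.

The vertex scattering matrices form an $N\times N$ unitary matrix $S$. The graph is *time-reversal invariant* if, in a suitable gauge, $S_{\hat\gamma\hat\alpha}=S_{\alpha\gamma}$. Equivalently, $JS$ is symmetric. Up to a diagonal conjugation the quantum map is

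$$U=ZS,$$

where $Z$ is diagonal and carries the propagation phase $z_b$ on both directions of the bond $b$. The bond lengths are rationally independent and bounded above and below. Averaging over the wave number thus amounts to taking the $z_b$ independent and uniform on the unit circle [21]. We write $\mathbb E$ for this average.

Functions on directed bonds are identified with diagonal matrices. We put $\langle f,f'\rangle=N^{-1}\sum_\alpha\bar f_\alpha f'_\alpha$ and $\|f\|^2=\langle f,f\rangle$. An *observable* is an even real function $V$ with $|V|\le1$ and $\sum_\alpha V_\alpha=0$. Up to a bounded factor, it is the quantity $NVL/\operatorname{tr}L$ of [4].

For sets $O,I$ of directed bonds, $S_{OI}$ is the submatrix with rows $O$ and columns $I$, and $P_I$ is the coordinate projection. The letter $c$ denotes positive absolute constants that may change from line to line.

### 2.2 Classical Dynamics

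The classical map $M_{\alpha\gamma}=|S_{\alpha\gamma}|^2$ is bistochastic. The eigenvalues of $1-M$ are called *masses*. For $T\ge2$, define

$$\mathcal K_V(T)=\frac1T\sum_{t\ge0}\Big(1-\frac1T\Big)^t\langle V,M^tV\rangle,\qquad \mathcal E(f)=\sum_{\alpha,\gamma}M_{\alpha\gamma}|f_\alpha-f_\gamma|^2 .$$

Let $X,Y$ be disjoint sets. A *passage* from $X$ to $Y$ is a piece of trajectory that starts in $X$, ends in $Y$, and meets neither set in between. The *classical conductance* $g_{\rm cl}(X,Y)$ is $N$ times the mean number of passages per unit time, for the chain with uniform stationary law.

Passages in the two directions alternate, so $g_{\rm cl}$ is symmetric in $X$ and $Y$. With time-reversal symmetry, reversing trajectories gives $g_{\rm cl}(\hat X,\hat Y)=g_{\rm cl}(X,Y)$.

Let $y_\alpha$ be the probability that the chain, run backwards from $\alpha$, reaches $X$ before $Y$. Then $y=1$ on $X$ and $y=0$ on $Y$. The function $(1-M)y$ is nonnegative on $X$, nonpositive on $Y$, zero elsewhere, and sums to zero. Hence

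$$g_{\rm cl}(X,Y)=\sum_{\alpha\in Y}(My)_\alpha=\frac12\sum_\alpha\big|((1-M)y)_\alpha\big|.\tag{5}$$

**Lemma 1.** *Let $h$ solve $h+(T-1)(1-M^*)h=V$. Then*

$$|h|\le1,\qquad\|h\|^2\le\langle V,h\rangle=\mathcal K_V(T),\qquad\mathcal E(h)\le N/T .$$

*On a time-reversal invariant graph, each of the even functions $f=\min(h,\hat h)$ and $f=\max(h,\hat h)$ satisfies*

$$\mathcal E(f)\le\frac{2N}T,\qquad g_{\rm cl}(\{f<s\},\{f\ge s'\})\le\frac{8N}{T(s'-s)}\quad(s<s').$$

*Proof.* We have $h=T^{-1}\sum_t(1-1/T)^tM^{*t}V$, so $|h|\le1$ and $\langle V,h\rangle=\mathcal K_V(T)$. Also

$$\frac{T-1}{2N}\,\mathcal E(h)=\langle V,h\rangle-\|h\|^2\le\frac14 .$$

This gives the first three claims. Take $X=\{h\ge s'\}$ and $Y=\{h<s\}$ in (5). Then

$$(s'-s)\,g_{\rm cl}(X,Y)\le N\langle h,(1-M)y\rangle=N\langle(1-M^*)h,y\rangle\le4N/T .$$

With time-reversal symmetry, $\hat h$ obeys the same conductance and energy bounds. Every crossing of $[s,s')$ by $f$ along a trajectory contains a crossing by $h$ or by $\hat h$. Finally, $\mathcal E(f)\le\mathcal E(h)+\mathcal E(\hat h)$. ∎

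## 3. Eigenfunction Statistics

### 3.1 Asymptotic Quantum Ergodicity

Let $a^k$ be orthonormal eigenvectors of $U$ with eigenvalues $e^{i\phi_k}$, and let $V_{kl}$ be the matrix elements of $V$ in this basis. The fluctuations are

$$\mathcal F_V=\mathbb E\,\frac1N\sum_kV_{kk}^2 .$$

By [22], this agrees with the spectral average used in [4]. Following [4, Section 3.3], a sequence of graphs with $B\to\infty$ is *quantum ergodic* if $\mathcal F_V\to0$ for every sequence of observables.

### 3.2 A Sum Rule

**Lemma 2.** *For almost all phases, $V$ compresses to a scalar on each eigenspace of $U$. Moreover,*

$$\mathbb E\sum_{e^{i\phi_k}\ne e^{i\phi_l}}|V_{kl}|^2\,\Big|\cot\frac{\phi_k-\phi_l}2\Big|\le\frac N\pi\operatorname{tr}V^2 .\tag{6}$$

*Proof.* Since $V$ is even, the flow $U\mapsto e^{isV}U$ preserves the law of $U$. By Rellich's theorem the eigenphases and eigenvectors can be chosen analytic in $s$. Away from a discrete set of $s$, two branches that meet are identical. At such $s$, perturbation theory shows that $V$ compresses to a scalar on each eigenspace, and that

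$$\phi_k'=V_{kk},\qquad\phi_k''=\sum_{l:\,e^{i\phi_l}\ne e^{i\phi_k}}|V_{kl}|^2\cot\frac{\phi_k-\phi_l}2 .$$

The first claim follows by Fubini's theorem.

Let $\chi$ be the $2\pi$-periodic function equal to $x(2\pi-x)$ on $[0,2\pi]$, and put $\Xi(s)=\sum_{k<l}\chi(\phi_k-\phi_l)$. The derivative $\Xi'$ is bounded and jumps only upwards. Between jumps,

$$\Xi''=-2\sum_{k<l}(V_{kk}-V_{ll})^2+\sum_k\phi_k''\,p(\phi_k),\qquad p(\phi)=\sum_l\chi'(\phi-\phi_l),$$

with the convention $\chi'(0)=0$.

The function $p$ has slope $-2N$. At each eigenphase it jumps by at least $4\pi$ and takes the midpoint value. So if $\phi_k-\phi_l\equiv x\in(0,\pi]$, then $p(\phi_k)-p(\phi_l)\ge4\pi-2Nx$. Group the last sum in pairs, and use $x\cot(x/2)\le2$ and $\sum_{k<l}(V_{kk}-V_{ll})^2\le N\sum_kV_{kk}^2$. This gives

$$\Xi''\ge2\pi\sum_{e^{i\phi_k}\ne e^{i\phi_l}}|V_{kl}|^2\Big|\cot\frac{\phi_k-\phi_l}2\Big|-2N\operatorname{tr}V^2 .$$

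Integrate over $0\le s\le s_0$, take expectations, divide by $s_0$, and let $s_0\to\infty$. ∎

For an integer $t\ge1$, the seminorm

$$\mathcal D_t(f)=\frac1t\sum_{j=0}^{t-1}\Big(\frac1N\,\mathbb E\big\|[U^j,f]\big\|_{\rm HS}^2\Big)^{1/2}$$

measures how far $f$ is from being conserved up to time $t$.

**Corollary 3.** *If $f$ is real and $\|f\|^2\le\langle V,f\rangle$, then*

$$\langle V,f\rangle\le\mathcal F_V+N/t+2\mathcal D_t(f).\tag{7}$$

*Proof.* Put $V_t=t^{-1}\sum_{j<t}U^{-j}VU^j$. We have $|t^{-1}\sum_{j<t}e^{ijx}|^2\le(1+|\cot(x/2)|)/t$ and $1+N/\pi\le N$. Lemma 2 therefore gives $N^{-1}\mathbb E\|V_t\|_{\rm HS}^2\le\mathcal F_V+N/t$. Consequently

$$\langle V,f\rangle\le\frac1N\mathbb E\operatorname{tr}(V_tf)+\mathcal D_t(f)\le\frac12\Big(\mathcal F_V+\frac Nt\Big)+\frac12\|f\|^2+\mathcal D_t(f),$$

and (7) follows. ∎

## 4. Open Graphs

### 4.1 Conductance and Transport

Let $C$ be even, and regard the bonds outside $C$ as leads. Their scattering matrix is

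$$\mathcal S^C=S_{C^cC^c}+S_{C^cC}(1-ZS_{CC})^{-1}ZS_{CC^c}.$$

It depends only on the phases in $C$ and is almost surely unitary. It extends to a rational function that is analytic and contractive for $|z_b|<1$. Setting $z_b=0$ on an even subset $D\subset C$ gives a corner of $\mathcal S^{C\setminus D}$. By the mean value property, so does averaging over the phases in $D$.

For a partition $(X,C,Y)$ into even sets, the *reflection matrix* is $r=\mathcal S^C_{XX}$. By unitarity, $\mathcal S^C_{XX}$ and $\mathcal S^C_{YY}$ have the same singular values other than 1. The *quantum conductance* is

$$g(X,Y)=\mathbb E\operatorname{tr}(1-r^*r)=\sum_{j\ge1}\mathbb E\big\|P_YU(P_CU)^{j-1}P_X\big\|_{\rm HS}^2 .\tag{8}$$

The last equality is Parseval's identity in a phase common to all of $C$.

**Lemma 4.** *We have $\mathbb E\|P_YU^tP_X\|_{\rm HS}^2\le t\,g(X,Y)$. Hence, for even real $f$ with $|f|\le1$ and for $0<\delta\le1$,*

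$$\mathcal D_t(f)^2\le4\delta^2+\frac{ct}{\delta N}\sup_s\,g(\{f<s\},\{f\ge s+\delta\}).\tag{9}$$

*Proof.* All norms here are Hilbert–Schmidt norms. Averaging over the phases in $Y$ turns $U^t$ into $(P_{Y^c}U)^t$. By Jensen's inequality, $\mathbb E\|P_{Y^c}U^tP_X\|^2\ge\mathbb E\|(P_{Y^c}U)^tP_X\|^2$. Subtracting from $|X|$ gives

$$\mathbb E\|P_YU^tP_X\|^2\le\sum_{j=1}^t\mathbb E\|A_jP_X\|^2,\qquad A_j=P_YU(P_{Y^c}U)^{j-1}.$$

Averaging over the phases in $X$ turns $A_j$ into $A_j'=P_YU(P_CU)^{j-1}$. By unitarity,

$$\|A_jP_X\|^2=|Y|-\sum_{l\le j}\|A_lP_Y\|^2-\|A_jP_C\|^2,$$

$$\sum_{l\le j}\|A'_lP_X\|^2=|Y|-\sum_{l\le j}\|A'_lP_Y\|^2-\|A'_jP_C\|^2 .$$

Jensen's inequality and (8) now give $\mathbb E\|A_jP_X\|^2\le g(X,Y)$.

For (9), write $\|[U^j,f]\|^2=\sum|(U^j)_{\alpha\gamma}|^2(f_\alpha-f_\gamma)^2$. If $|f_\alpha-f_\gamma|\ge2\delta$, the two values are separated by one of at most $c/\delta$ intervals $[l\delta,(l+1)\delta)$. Apply the first claim to each interval. ∎

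### 4.2 Absorbing Layers

An absorbing layer nearly decouples its two sides, provided that few transitions jump over it.

**Lemma 5.** *Let $(X,C',D,C'',Y)$ be a partition into even sets with $\|S_{C''\cup Y,\,X\cup C'}\|_{\rm HS}\le\epsilon$. Put $r'=\mathcal S^{C'}_{XX}$, $r_0=\mathcal S^{C'\cup C''}_{XX}$, $e=\mathcal S^{C'\cup C''}_{YX}$ and $g'=\mathbb E\operatorname{tr}(1-r'^*r')$. Then*

$$\mathbb E\|e\|_{\rm HS}^2\le\epsilon^2,\qquad\mathbb E\|r_0^*r_0-r'^*r'\|_{\rm tr}\le2\epsilon\sqrt{g'}+2\epsilon^2 .$$

*Proof.* Let $A=ZS_{C'C'}$ and $\Psi=(1-A)^{-1}ZS_{C'X}$. Averaging over a common phase gives $\mathbb E\Psi=0$ and

$$\mathbb E\Psi\Psi^*\le\mathbb E\sum_{j\ge0}A^j(1-AA^*)A^{*j}\le1 .$$

So $e'=\mathcal S^{C'}_{C''\cup Y,X}=S_{C''\cup Y,X}+S_{C''\cup Y,C'}\Psi$ satisfies $\mathbb E\|e'\|_{\rm HS}^2\le\epsilon^2$.

Let $\Omega=\mathcal S^{C'\cup C''}_{X\cup D,X}$. Its average over the phases in $C''$ is $\Omega'=\mathcal S^{C'}_{X\cup D,X}$. Unitarity gives $\Omega^*\Omega+e^*e=1=\Omega'^*\Omega'+e'^*e'$. Therefore

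$$\mathbb E\|\Omega-\Omega'\|_{\rm HS}^2+\mathbb E\|e\|_{\rm HS}^2=\mathbb E\|e'\|_{\rm HS}^2\le\epsilon^2 .$$

Finally,

$$r'^*r'-r_0^*r_0=\Omega^*P_D\Omega-\Omega'^*P_D\Omega'+e^*e-e'^*e',$$

and $\mathbb E\|P_D\Omega'\|_{\rm HS}^2\le g'$. The Cauchy–Schwarz inequality completes the proof. ∎

## 5. The Reflection Determinant

The quantity

$$\Lambda=-\mathbb E\log|\det r|^2$$

is large when some channel is transmitted almost perfectly. Time-reversal symmetry allows us to bound it by classical data.

**Proposition 6.** *Let the graph be time-reversal invariant, with $N$ larger than an absolute constant. Put $\eta=1/\log N$, and let $\log N\le n\le N$. If $(X,C,Y)$ is a partition into even sets with $|C|\le n$ and $g_{\rm cl}(X,Y)\le\eta$, then*

$$\Lambda\le c\sqrt{\eta n}\,(\log n)^2 .$$

The proof occupies this section. We may assume that $X$ and $Y$ are nonempty. We use only that $S$ is unitary, that $JS$ is symmetric, and that by (5) there is a function $0\le y\le1$ with

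$$y|_X=1,\qquad y|_Y=0,\qquad\sum_\alpha|((1-M)y)_\alpha|<3\eta .\tag{10}$$

### 5.1 Green Matrices

Write $w_b=1/z_b$. Let $\mathbf B$ be the $N\times N$ matrix whose rows are the linear forms

$$(S\psi)_\alpha\ \ (\alpha\in X),\qquad(S\psi)_\alpha-w_\alpha\psi_\alpha\ \ (\alpha\in C),\qquad\psi_\alpha\ \ (\alpha\in Y).$$

Schur's formula gives $|\det\mathbf B|=|\det(1-ZS_{CC})|\,|\det r|$. The first factor has mean logarithm zero, by Jensen's formula in a common phase. Thus

$$\Lambda=-2\,\mathbb E\log|\det\mathbf B| .$$

By Fatou's lemma, $\Lambda$ is lower semicontinuous in $S$. Condition (10) is open, and $\det S_{XX}\ne0$ on a dense set of unitary $S$ with $JS$ symmetric. For such $S$, subharmonicity gives $\Lambda\le-\log|\det S_{XX}|^2$. We may therefore assume $\Lambda<\infty$.

Put $G=\mathbf B^{-1}$ and $\Gamma=1+2\|G\|_{\rm op}$. Block inversion, together with $\|r^{-1}\|_{\rm op}\le|\det r|^{-1}$, gives

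$$\Gamma\le c\,|\det r|^{-1}\big(1+\|(1-ZS_{CC})^{-1}\|_{\rm op}\big)^2 .$$

For $|\zeta|<1$ the matrix $(1-\zeta ZS_{CC})^{-1}$ has positive real part, and it equals 1 at $\zeta=0$. An analytic function $F$ with positive real part satisfies $|F|^{1/2}\le\sqrt2\operatorname{Re}F^{1/2}$. By polarization and the mean value property, every entry of $(1-ZS_{CC})^{-1}$ has a bounded moment of order $1/2$. Hence

$$\mathbb E\log\Gamma\le\Lambda/2+c\log n .\tag{11}$$

Although $G$ may be very large, a diagonal conjugation makes its block on $C$ polynomially bounded.

**Lemma 7.** *There are random numbers $\mu\ge1$ and $1\le\rho_\alpha\le\Gamma$ such that $\mathbb E\log\mu\le c\log n$ and*

$$|G_{\alpha\gamma}|\le4\mu\,\rho_\alpha/\rho_\gamma\qquad(\alpha,\gamma\in C).$$

*Proof.* Since $JS$ is symmetric, so is the matrix $Q_{\alpha\gamma}=G_{\alpha\hat\gamma}$ on $C$. For a bond $b=\{\beta,\hat\beta\}$ in $C$,

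$$\partial_{w_b}\log\det\mathbf B=-2Q_{\beta\hat\beta},\qquad\partial_{w_b}Q_{\alpha\gamma}=Q_{\alpha\beta}Q_{\hat\beta\gamma}+Q_{\alpha\hat\beta}Q_{\beta\gamma}.$$

Let $\mu$ be one plus the largest modulus of a logarithmic derivative, in any $w_b$, of $\det\mathbf B$ or of an entry of $Q$ that is not identically zero. As a function of $w_b$, each such derivative is a sum of at most four terms $\pm(w_b-w)^{-1}$. It therefore has a bounded moment of order $1/2$, and $\mathbb E\mu^{1/2}\le cn^3$. By definition,

$$|Q_{\beta\hat\beta}|\le\mu,\qquad|Q_{\alpha\beta}Q_{\hat\beta\gamma}+Q_{\alpha\hat\beta}Q_{\beta\gamma}|\le\mu|Q_{\alpha\gamma}| .\tag{12}$$

Put $q_\alpha=|Q_{\alpha\alpha}|^{1/2}$ and $H_{\alpha\gamma}=|Q_{\alpha\gamma}|+q_\alpha q_\gamma$. The choices $\gamma=\alpha$ and $\gamma=\hat\beta$ in (12) give

$$2|Q_{\alpha\beta}Q_{\alpha\hat\beta}|\le\mu q_\alpha^2,\qquad|Q_{\alpha\beta}|\,q_{\hat\beta}^2\le2\mu|Q_{\alpha\hat\beta}| .$$

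Together these imply $|Q_{\alpha\beta}|q_{\hat\beta}\le\mu q_\alpha$, and in particular $q_\beta q_{\hat\beta}\le\mu$.

The product of the two terms in (12) has modulus at most $(\mu q_\alpha q_\gamma/2)^2$. So the smaller term is at most $\mu q_\alpha q_\gamma/2$, and the larger is at most $\mu H_{\alpha\gamma}$. Expanding the product, we obtain

$$H_{\alpha\beta}H_{\hat\beta\gamma}\le4\mu H_{\alpha\gamma}.$$

Set $\rho_\alpha=\max(1,\max_{\gamma\in C}H_{\alpha\gamma})$. Then $|G_{\alpha\gamma}|\rho_\gamma\le H_{\alpha\hat\gamma}\rho_\gamma\le4\mu\rho_\alpha$. ∎

### 5.2 Comparison with Minors of the Scattering Matrix

Let $|O|=|I|$. Call a bond of $C$ *regular* if both its directions lie in $O\cap I$, or both lie outside $O\cup I$. Let $d(O,I)$ be the number of directed bonds of $C$ that are not regular, and put

$$\ell(O,I)=|X\setminus O|+|X\setminus I|+|Y\cap O|+|Y\cap I| .$$

**Lemma 8.** *With $d=d(O,I)$ and $\ell=\ell(O,I)$,*

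$$\frac\Lambda2\le-\log|\det S_{OI}|+\sum_{\alpha\in C}(1_O-1_I)_\alpha\,\mathbb E\log\rho_\alpha+cd\log n+\ell(\Lambda+c\log N).\tag{13}$$

*Proof.* Form an $N\times N$ matrix $\mathbf B'$ from the following rows:

- $(S\psi)_\alpha-w_\alpha\psi_\alpha$ for regular $\alpha\in C$;
- $(S\psi)_\alpha$ for every other $\alpha\in O$;
- $\psi_\alpha$ for every $\alpha\notin I$ that is not a regular element of $C$.

On the torus, $|\det\mathbf B'|$ is the modulus of a polynomial in the variables $w_b$ of the regular bonds inside $O\cap I$ and the variables $z_b$ of the other regular bonds. Its value at the origin is $\pm\det S_{OI}$. Subharmonicity gives

$$\mathbb E\log|\det(\mathbf B'G)|\ge\log|\det S_{OI}|+\Lambda/2 .$$

Rows shared by $\mathbf B$ and $\mathbf B'$ become unit rows of $\mathbf B'G$. Removing them, with their columns, leaves a determinant of size at most $\min(d+\ell,N)$. Each irregular $\alpha\in C$ labels one column and $1+(1_O-1_I)_\alpha$ rows. The rows and columns labelled by $X\cup Y$ number $\ell$ in total.

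The entries are of the form $G_{\alpha\gamma}$ or $(SG)_{\alpha\gamma}$, so they are bounded by $\Gamma$. For $\alpha,\gamma\in C$ we have $(SG)_{\alpha\gamma}=\delta_{\alpha\gamma}+w_\alpha G_{\alpha\gamma}$, so these entries are also bounded by $5\mu\rho_\alpha/\rho_\gamma$.

Give a row or column labelled by $\alpha\in C$ the weight $\rho_\alpha$ or $\rho_\alpha^{-1}$ respectively. Give all other rows and columns the weight $\Gamma^2$. Each entry is at most $5\mu$ times the product of its two weights. Thus

$$|\det(\mathbf B'G)|\le n^dN^\ell(5\mu)^{d+\ell}\,\Gamma^{2\ell}\prod_{\alpha\in C}\rho_\alpha^{(1_O-1_I)_\alpha}.$$

Take logarithms, and use (11) and Lemma 7. ∎

We shall average (13) over a classical flow, so that the unknown weights $\rho_\alpha$ cancel. The sets produced by that flow need not be nearly even. The next lemma corrects this.

**Lemma 9.** *Let $X\subset A\subset X\cup C$, $|O|=|A|$ and $p=|\det S_{OA}|^2>0$. Put*

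$$k=|O\setminus A|,\quad x=\|S_{A^cA}\|_{\rm HS}^2,\quad\ell_0=\ell(O,A),\quad j_0=3(x+k)+\log(2/p).$$

*There are pairs $(O_1,I_1)$ and $(O_2,I_2)$, each with $d\le cj_0$, such that*

$$1_{O_1}+1_{O_2}=1_O+1_{\hat A},\qquad1_{I_1}+1_{I_2}=1_A+1_{\hat O},\tag{14}$$

$$-\log|\det S_{O_1I_1}\det S_{O_2I_2}|\le cj_0\log n+2\ell_0 .$$

*Proof.* Sylvester's exchange identity [23, Section 8.1] expresses a product of two determinants as the sum of the products obtained by exchanging a fixed set of columns of the first with every equally large set of columns of the second. Regard $\det S_{OA}$ and $\det S_{\hat A\hat O}$ as maximal minors of the $N\times2N$ matrix $(1\ \ S)$, and exchange the columns $A\setminus\hat O$ of $S$. This gives

$$\det S_{OA}\det S_{\hat A\hat O}=\sum_{F,F'}\pm\det S_{O_1I_1}\det S_{O_2I_2},\tag{15}$$

where $F\subset O\setminus\hat A$, $F'\subset\hat O\setminus A$, $|F|=|F'|$, and

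$$O_1=(O\cap\hat A)\cup F,\qquad I_1=(A\cap\hat O)\cup F',$$
$$O_2=(O\cup\hat A)\setminus F,\qquad I_2=(A\cup\hat O)\setminus F' .$$

Every term satisfies (14). By time-reversal symmetry the left side of (15) has modulus $p$.

Unitarity and time-reversal symmetry give $\|S_{\hat A^c\hat O}\|_{\rm HS}^2=\|S_{OA^c}\|_{\rm HS}^2\le x+k$. Since $I_1\subset\hat O$, the Cauchy–Binet formula and Hadamard's inequality yield

$$\sum_{|F|=|F'|=j}|\det S_{O_1I_1}|^2\le\sum_{|F|=j}\ \prod_{\alpha\in F}\|S_{\{\alpha\}\hat O}\|_{\rm HS}^2\le\frac{(x+k)^j}{j!}.$$

The same bound holds for the second minor. Indeed $|\det S_{O_2I_2}|=|\det S_{O_2^cI_2^c}|$ by unitarity, and we have $F\subset O_2^c\cap O$ and $I_2^c\subset A^c$.

By Cauchy–Schwarz, the terms of (15) with $|F|>j_0$ have total modulus at most

$$\sum_{j>j_0}\frac{(x+k)^j}{j!}\le e^{-j_0+3(x+k)}=\frac p2 .$$

The sets $O\setminus\hat A$ and $\hat O\setminus A$ each have at most $\ell_0$ elements outside $C$. So at most $4^{\ell_0}(n+1)^{2j_0}$ terms remain, and the largest of them satisfies the required lower bound.

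For this term, $O_1$ and $I_1$ differ from the even set $A\cap\hat A$ in at most $2k+j_0$ elements. Likewise $O_2$ and $I_2$ differ from $A\cup\hat A$ in at most that many. Hence $d\le cj_0$ for both pairs. ∎

### 5.3 Averaging over the Classical Flow

*Proof of Proposition 6.* Let $A=\{y>s\}$, with $s$ uniform in $(0,1)$. Given $A$, choose $O$ with probability $p=|\det S_{OA}|^2$. We denote the average over these choices by a bar.

By Cauchy–Binet the probabilities $p$ sum to one, and the conditional probability that $\alpha\in O$ is $(M1_A)_\alpha$. So $\overline{1_A}=y$ and $\overline{1_O}=My$. Condition (10) becomes

$$\overline{\ell_0}+\sum_{\alpha\in C}\big|\overline{(1_O-1_A)_\alpha}\big|<3\eta .\tag{16}$$

Next, $\mathcal E(y)=2N\langle y,(1-M)y\rangle\le6\eta$. The pairs $(\alpha,\gamma)$ that meet $C$ have total weight $M_{\alpha\gamma}$ at most $2n$. On all other pairs $|y_\alpha-y_\gamma|$ is 0 or 1. Therefore

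$$\bar k=\bar x=\frac12\sum_{\alpha,\gamma}M_{\alpha\gamma}|y_\alpha-y_\gamma|\le\frac12\Big(\sqrt{2n\mathcal E(y)}+\mathcal E(y)\Big)\le c\sqrt{\eta n}.$$

For fixed $A$, the weights $n^{-|(O\triangle A)\cap C|}N^{-\ell_0}$ sum over $O$ to at most $e^2$. Gibbs' inequality gives

$$\overline{\log(1/p)}\le2\bar k\log n+\overline{\ell_0}\log N+2 .$$

Since $\eta\log N=1$ and $\eta n\ge1$, we conclude that $\overline{j_0}\le c\sqrt{\eta n}\log n$.

Add (13) for the two pairs of Lemma 9, and average. By (14) their values of $\ell$ add up to $2\ell_0$. By (14) and (16), the terms containing $\rho_\alpha$ contribute at most $6\eta\,\mathbb E\log\Gamma$. Using (11), we find

$$\Lambda\le c\sqrt{\eta n}\,(\log n)^2+9\eta\Lambda .$$

For large $N$ the last term is absorbed into the left side. ∎

## 6. Decay of the Conductance

We now place many regions of the kind treated in Section 5 in series. A bound $\Lambda=o(\log N)$ on each of them turns out to be enough to suppress transmission.

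**Proposition 10.** *Consider time-reversal invariant graphs with $N\to\infty$, even real functions $f$, and numbers $K\ge1$ with $K=o\big((\log N)^2/(\log\log N)^4\big)$. Suppose that*

$$\mathcal E(f)\le\frac KN,\qquad g_{\rm cl}(\{f<s\},\{f\ge s'\})\le\frac K{N(s'-s)}\quad(s<s').$$

*Then $\sup_sg(\{f<s\},\{f\ge s+\delta\})\to0$ for every fixed $0<\delta\le1$.*

*Proof.* All estimates below are uniform in $s$.

*Step 1: a regularized determinant.* Let $\tau=N^{-1/8}$. For a contraction $r$, put

$$u(r)=-\log\det\big(\tau+(1-\tau)r^*r\big).$$

For large $N$,

$$\tfrac12\operatorname{tr}(1-r^*r)\le u(r)\le-\log|\det r|^2,\qquad|u(r)-u(r')|\le\tau^{-1}\|r^*r-r'^*r'\|_{\rm tr}.\tag{17}$$

If $r$ depends analytically on a parameter, then $e^{-u(r)}$ is a sum of squared moduli of analytic functions, by Cauchy–Binet. So $u(r)$ is superharmonic.

An interval $I=[s_1,s_2)$ defines the partition $X=\{f<s_1\}$, $C=\{f\in I\}$, $Y=\{f\ge s_2\}$. Write $u_I=u(\mathcal S^C_{XX})=u(\mathcal S^C_{YY})$. Disjoint intervals give independent variables. By superharmonicity, enlarging $I$ on either side cannot increase $\mathbb Eu_I$. In view of (17), it suffices to find $I\subset[s,s+\delta)$ with $\mathbb Eu_I=o(1)$.

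*Step 2: cells and blocks.* Let $m=\lfloor\frac1{10}\log_2N\rfloor$, and divide $[s,s+\delta)$ into $2^{m+2}$ equal parts. At least half of the parts contain at most $2N/2^{m+2}$ of the values $f_\alpha$. Choose $2^m$ of these parts, no two adjacent.

Divide each chosen part into equal intervals of length between $K\log N/N$ and $2K\log N/N$. Keep the interval containing the fewest values, and call it a *cell*. A cell has $g_{\rm cl}\le1/\log N$ and $|C|\le n=4K\log N/\delta$. By Proposition 6, every cell satisfies

$$\mathbb Eu\le c\sqrt{K/\delta}\,(\log\log N)^2=o(\log N).$$

Group the cells in order, as the leaves of a binary tree. A *block* is the convex hull of the cells below a node. Every block other than a cell consists of two children $I',I''$ and a gap of length at least $N^{-1/8}$.

Let $D$ be the set of directed bonds in the gap. Multiply their phases by $\zeta$, and write $\mathcal S(\zeta)$ for the scattering matrix of the block. Put $v'=u(\mathcal S(0)_{XX})$ and $v''=u(\mathcal S(0)_{YY})$. Lemma 5 applies from both sides with $\epsilon^2=N^{1/4}\mathcal E(f)\le N^{-1/2}$ and $g'=o(\log N)$. With (17), it gives

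$$\mathbb E|v'-u_{I'}|+\mathbb E|v''-u_{I''}|+\mathbb E\|\mathcal S(0)_{YX}\|_{\rm HS}^2=o(1).\tag{18}$$

The mean of $u_I$ over $|\zeta|=1$ is at most both $v'$ and $v''$. Hence

$$\mathbb Eu_I\le\mathbb E\min(u_{I'},u_{I''})+o(1).\tag{19}$$

*Step 3: a scale without fluctuations.* The average of $\mathbb Eu$ over one level of the tree is nonnegative and does not increase towards the root. At the leaves it is $o(m)$. So there are three consecutive levels across which it drops by $o(1)$. Consequently some block, its two children and its four grandchildren all have

$$\mathbb Eu=\lambda+o(1)$$

for one number $\lambda=o(\log N)$.

Apply (19) to any pair of siblings among them. It gives $\mathbb E|u_{I'}-u_{I''}|=o(1)$. By independence and Jensen's inequality, $\mathbb E|u-\lambda|=o(1)$ for all six descendants.

Let $I$ now be one of the two children, with $\mathcal S(\zeta),v',v''$ defined by its own gap. By (18) we can fix phases for which $\mathcal S(\zeta)$ is unitary almost everywhere on the circle and

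$$\int|u_I(\zeta)-\lambda|\,\frac{|d\zeta|}{2\pi}+|v'-\lambda|+|v''-\lambda|+\|\mathcal S(0)_{YX}\|_{\rm HS}^2=o(1).\tag{20}$$

*Step 4: the number $\lambda$ tends to zero.* Put $F(\zeta)=\det\mathcal S(\zeta)_{XX}$ and $\tilde F(\zeta)=\det\mathcal S(\zeta)_{YY}$. Let $x_j$ be the squared singular values of $\mathcal S(0)_{XX}$. Since $v'=o(\log N)$, each $x_j$ is at least $N^{-o(1)}$. Also $\sum_j(1-x_j)\le2v'$. Thus

$$0\le-\log|F(0)|^2-v'\le\tau\sum_j\frac{1-x_j}{x_j}=o(1).$$

On the circle $|F|^2\le e^{-u_I}$. By (20), the function $\Phi=F/F(0)$ satisfies $\int\log^+|\Phi|\,|d\zeta|=o(1)$.

Let $\Theta$ be the outer function with boundary modulus $1/\max(1,|\Phi|)$ and $\Theta(0)>0$. Both $\Theta$ and $\Theta\Phi$ are bounded by 1 and have mean $1-o(1)$, so both tend to 1 in $L^2$. Therefore $F/F(0)\to1$ in measure. The same argument applies to $\tilde F$.

Jacobi's identity for complementary minors of a unitary matrix gives $\det\mathcal S=F/\overline{\tilde F}$ on the circle. So this unimodular function is close in measure to a constant. Its mean is $\det\mathcal S(0)$, whence $|\det\mathcal S(0)|\to1$. Since $\mathcal S(0)$ is a contraction,

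$$\sum_j(1-x_j)\le-\log|\det\mathcal S(0)|^2+\|\mathcal S(0)_{YX}\|_{\rm HS}^2=o(1).$$

It follows that $v'=o(1)$, and so $\lambda=o(1)$. ∎

## 7. Criteria and Thresholds for Ergodicity

### 7.1 Lower Bounds on the Fluctuations

**Theorem A.** *For every quantum graph, every observable $V$ and every $T\ge2$,*

$$\mathcal F_V\ge\mathcal K_V(T)-2(N^2/T)^{1/4}.$$

*Proof.* Take $h$ from Lemma 1. Since $\|[U,h]\|_{\rm HS}^2=\mathcal E(h)\le N/T$, we have $2\mathcal D_t(h)\le(t-1)/\sqrt T$. Apply (7) with $f=h$ and $t=\lceil N^{1/2}T^{1/4}\rceil$. ∎

**Theorem B.** *Consider any sequence of time-reversal invariant graphs with $B\to\infty$, any observables $V$, and times $T$ such that*

$$\frac{T(\log B)^2}{B^2(\log\log B)^4}\to\infty .$$

*Then $\mathcal F_V\ge\mathcal K_V(T)-o(1)$.*

*Proof.* By Lemma 1, both $\min(h,\hat h)$ and $\max(h,\hat h)$ satisfy the hypotheses of Proposition 10 with $K=\max(1,8N^2/T)$. Fix $\delta\in(0,1]$ and let $t=\lceil N/\delta\rceil$. By (9), both functions have $\mathcal D_t\le2\delta+o(1)$, and so does their mean $f=(h+\hat h)/2$.

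Since $V$ is even, $\langle V,f\rangle=\mathcal K_V(T)\ge\|h\|^2\ge\|f\|^2$. Inequality (7) gives $\mathcal K_V(T)\le\mathcal F_V+5\delta+o(1)$. Let $\delta\to0$. ∎

### 7.2 The Small Mass Regime

Along a sequence of graphs, call a nonzero mass $m$ *visible* if it has a normalized eigenvector $\phi$ with $|\langle V,\phi\rangle|\ge c_0$ for some observable $V$, where $c_0>0$ is fixed.

A condition of this kind is unavoidable. One can attach a single bond to a quantum ergodic graph with simple spectrum through an almost opaque vertex. As the coupling tends to zero, so does the gap, while $\mathcal F_V$ tends to its value on the disjoint union, which is still quantum ergodic.

**Corollary C.** *A sequence of graphs with a visible mass $m$ is not quantum ergodic in either of the following cases:*

1. *$|m|=o(B^{-2})$;*
2. *the graphs are time-reversal invariant and $|m|=o\big(B^{-2}(\log B)^2/(\log\log B)^4\big)$.*

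*Proof.* With $h$ as in Lemma 1 and $T=1/|m|$,

$$\mathcal K_V(T)\ge\|h\|^2\ge|\langle h,\phi\rangle|^2=\frac{|\langle V,\phi\rangle|^2}{|1+(T-1)m|^2}\ge\frac{c_0^2}4 .$$

Apply Theorem A or Theorem B. ∎

The intensity correlations of the Gaussian Random Wave Model imply quantum ergodicity [4], so that model fails in these cases too. For visible masses this proves the small mass conjecture for all $\alpha\ge2$ with time-reversal symmetry, and for all $\alpha>2$ without it.

### 7.3 Necklaces and Combs

The examples use two standard facts, which we recall with their proofs.

First, suppose that a bond $b$ ends at a vertex of valency one. Let $\psi$ solve $U\psi=\psi$ except for the condition at that vertex, with modulus one on both directions of $b$. Put $|\psi|^2=\sum_\alpha|\psi_\alpha|^2$. For any bounded function $\Xi$ of the intensities,

$$\mathbb E\sum_{k:\ a^k|_b\ne0}\Xi(a^k)=\mathbb E\,|\psi|^2\,\Xi(\psi/|\psi|).\tag{21}$$

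To see this, fix the other phases and change variables from $\arg z_b$ to the eigenphase. The derivative of the eigenphase is the total intensity on $b$, namely $2/|\psi|^2$. Almost every eigenphase occurs for exactly two values of $z_b$. The eigenphase itself is then absorbed by a common rotation of the other phases.

Second, place $j$ two-port scatterers in series, each with reflection modulus at least $1/2$, and with independent uniform phases between them. The total transmission amplitude $\mathsf t$ satisfies

$$\mathbb E|\mathsf t|\le2e^{-cj}.\tag{22}$$

Indeed, close the far end by a mirror with uniform phase. The reflection coefficients $\xi_l$ seen behind the individual scatterers are then independent and uniform on the circle. The amplitude changes across a scatterer by the factor $|\mathsf t_l|/|1-\mathsf r_l\xi_l|$. This is the square root of a Poisson kernel, so its mean is at most $e^{-c}$ when $|\mathsf r_l|\ge1/2$. The product of these factors is $|\mathsf t|/|1-\mathsf r\xi_j|\ge|\mathsf t|/2$, where $\mathsf r$ is the reflection amplitude of the whole chain from the far end.

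**The necklace.** Take a path with vertices $0,\dots,2n$, and attach a triangle at each odd vertex. This gives $n$ cells and $B=5n$. At each odd vertex use the Hermitian, antisymmetric, equi-transmitting [24] matrix

$$\sigma=\frac i{\sqrt3}\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},$$

with ports 1, 2 on the path and ports 3, 4 on the triangle. All other vertices are Neumann. Thread each triangle with a magnetic flux $\varphi$. The classical map does not depend on $\varphi$. Let $V_0$ equal $\cos(\pi(j-\frac12)/n)$ on cell $j$.

**Theorem D.** *On the necklace the classical gap is of order $B^{-2}$, and there is a visible mass of this order. Moreover $\langle V_0,RV_0\rangle\asymp B^2$, and $\liminf\mathcal K_{V_0}(\theta B^2)>0$ for every fixed $\theta>0$.*

1. *If $\varphi=\pi/2$, the spectrum is simple and $\mathcal F_V\le c/B$ for all observables.*
2. *If $\varphi=0$, then $\mathcal F_{V_0}\to\|V_0\|^2=1/2$, the largest possible value.*

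*Proof.* The classical chain is irreducible, and its nonzero entries are at least $1/3$. Cauchy–Schwarz along a path gives $\operatorname{Re}\langle f,(1-M)f\rangle\ge\|f\|^2/(6N^2)$ for $f$ of mean zero. This bounds all nonzero masses from below, and bounds $(1-M)^{-1}$ by $6N^2$ on such functions.

Unfold the classical chain to a ring of $2n$ cells. Its Bloch matrix has the simple eigenvalue 1 at zero quasi-momentum. The analytic continuation of this eigenvalue is even in the quasi-momentum by reflection symmetry, and hence real. Symmetrizing the Bloch wave of quasi-momentum $\pi/n$ gives an eigenvector $V_0+O(1/n)$ of $M$, with mass $m=O(n^{-2})$. Thus $m\asymp B^{-2}$, and

$$\mathcal K_{V_0}(T)=\frac1{2(1+(T-1)m)}+O(1/n),\qquad\langle V_0,RV_0\rangle=\frac1{2m}+O(n).$$

Split $\sigma$ into path and loop blocks, labelled $p$ and $l$. If $\zeta$ is the propagation phase around a triangle, the scattering matrix of its cell is

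$$\sigma_{pp}+\sigma_{pl}\,W^{-1}\sigma_{lp},\qquad W=\bar\zeta\begin{pmatrix}0&e^{i\varphi}\\e^{-i\varphi}&0\end{pmatrix}-\sigma_{ll}.$$

For $\varphi=\pi/2$ we have $W=i(\bar\zeta-3^{-1/2})\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The cell matrix is then antisymmetric, so there is no reflection. Every eigenvector therefore has constant modulus along the path and is determined by one amplitude there. In particular the spectrum is simple, and the sum in (21) includes all eigenvectors.

The matrix $\sigma_{lp}$ is $\sqrt{2/3}$ times a unitary. So each bond of a triangle carries the total intensity $\frac43|\bar\zeta-3^{-1/2}|^{-2}$ in $\psi$. This is bounded and has mean 2. Hence $\sum_\alpha V_\alpha|\psi_\alpha|^2=\sum_\alpha V_\alpha(|\psi_\alpha|^2-1)$ is a sum of $n$ independent, bounded, centred variables. Since $|\psi|^2\ge4n$, formula (21) gives

$$\mathcal F_V=\frac1N\,\mathbb E\,\frac{\big(\sum_\alpha V_\alpha|\psi_\alpha|^2\big)^2}{|\psi|^2}\le\frac cB .$$

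For $\varphi=0$ the reflection amplitude of a cell has modulus $2/|3\bar\zeta^2+1|\ge1/2$. By (22), the conductance across any interval of values of $V_0$ of fixed length $\delta$ tends to zero. Apply (9) and (7) with $f=V=V_0$ and $t=\lceil N/\delta\rceil$, and let $\delta\to0$. ∎

So the scale $B^2$ in Theorem A is optimal, and the small mass conjecture is false at $\alpha=2$ for general graphs. No condition on $M$ alone can characterize quantum ergodicity.

**The comb.** A *coupler* joins two oriented strands at a vertex of valency four. Its scattering matrix is

$$\begin{pmatrix}0&\mathsf H\\\mathsf H&0\end{pmatrix},\qquad\mathsf H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$

where the two blocks refer to the ports by which the strands enter and leave. As in coupled ring resonators [25], it does not mix waves moving along the orientation with waves moving against it.

A *tooth* of height $p$ consists of $p-1$ closed rings followed by a segment with two free ends. Consecutive strands share one coupler, and the first ring shares one with a backbone. All other vertices are Neumann, and bonds are subdivided to make the graph simple. A tooth has $O(p)$ bonds.

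The comb is a backbone carrying $\nu$ teeth, extended at each end by a path of $n$ bonds. Its vertex matrices are real and symmetric, so it is time-reversal invariant.

**Theorem E.** *For any prescribed times $2\le T=o(B^2/\log^2B)$ there is a quantum ergodic sequence of combs, with observables $V$, such that $\mathcal K_V(T)\to1$ and $\langle V,RV\rangle/N\to\infty$.*

*Proof.* For waves moving along the orientation, a tooth is a series of $p$ scatterers with reflection modulus $2^{-1/2}$. Let $\mathsf t$ be their total transmission amplitude from the backbone to the final segment.

A wave can reverse its direction only at the ends of that segment. Summing the repeated reflections there shows that the tooth reflects backbone waves with modulus

$$|\mathsf r|=\frac{|\mathsf t|^2}{|1-(1-|\mathsf t|^2)\xi|},$$

where $\xi$ is uniform and independent of $\mathsf t$. The mean of $|\mathsf r|^2$ over $\xi$ is $|\mathsf t|^2/(2-|\mathsf t|^2)\le|\mathsf t|^2$. By (22) we can choose $p\asymp\log n$ so that $\mathbb E|\mathsf r|\le n^{-2}$.

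Take $\nu=\lfloor n/(p\omega)\rfloor$, where $\omega\to\infty$ and $\omega\le\log n$. Then $N=4n(1+o(1))$.

The solution $\psi$ carries no net current. Its backbone intensity changes across a tooth by a factor between $(1-|\mathsf r|)/(1+|\mathsf r|)$ and the inverse of this number. With probability $1-o(1)$, the sum of $|\mathsf r|$ over all teeth is $o(1)$. In that case $|\psi_\alpha|^2=1+o(1)$ uniformly on both long paths.

By (21), $\mathbb E|\psi|^2\le N$. So with probability $1-o(1)$ the remaining bonds carry intensity $o(N)$. Applying (21) again, the mean number of eigenvectors with this profile is $N(1-o(1))$. This proves quantum ergodicity.

Classically, the ratios of reflection to transmission probability add in series. A tooth is therefore crossed with probability $x=1/(p+1)$, and it reflects with probability $x/(2-x)=1/(2p+1)$. The conductance between the two long paths is $g_{\rm cl}=(1+\nu/2p)^{-1}$.

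Let $V=1$ on one long path, $V=-1$ on the other, and $V=0$ elsewhere. The chain lies on different paths at times $0$ and $t$ with probability at most $2tg_{\rm cl}/N$. Hence

$$\mathcal K_V(T)\ge1-o(1)-\frac{4Tg_{\rm cl}}N\ge1-o(1)-\frac{c\,\omega T\log^2B}{B^2}.$$

This tends to 1 if $\omega$ grows slowly enough.

Finally, the stationary density $(1-M)^{-1}V$ carries the current $2n$ past every tooth. Its values on the two long paths thus differ by $2n\cdot\nu/2p+O(n)$. It follows that $\langle V,RV\rangle/N\asymp\nu/p\to\infty$. ∎

### 7.4 The Three Regimes

Suppose that some observable has not relaxed at time $T$, in the sense that $\liminf\mathcal K_V(T)>0$. The results above give the following picture.

1. If $T\gg B^2$, quantum ergodicity is impossible on every graph.
2. If $B^2(\log\log B)^4/(\log B)^2\ll T=O(B^2)$, it is impossible with time-reversal symmetry. Without that symmetry it can occur, as on the necklace.
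3. If $T\ll B^2/(\log B)^2$, it can occur in both classes.

## 8. Discussions

The prediction (1) treats the massive modes as small corrections. The examples show that interference can instead cancel the back-scattering responsible for slow classical relaxation. On the necklace the cancellation is exact within cells of bounded size. Proposition 6 rules out an exact cancellation of this kind when time-reversal symmetry holds. On the comb an approximate cancellation is obtained with teeth of height of order $\log B$. This height enters once through the number of teeth that fit in the graph and once through the classical resistance of each, which accounts for the factor $(\log B)^2$.

Our results concern obstructions to quantum ergodicity. They do not establish the Gaussian Random Wave Model or formula (1) on well-connected graphs, and they do not contradict either there. We have not determined whether the factor $(\log\log B)^4$ in Theorem B can be removed. It comes from the two factors $\log n$ lost in Section 5. It also remains open whether (2) becomes necessary under additional hypotheses on the vertex matrices, for instance for Neumann graphs.
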